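\documentclass[12pt, reqno]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\diff}{diff}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\isom}{isom}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\lk}{lk}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{The Smale conjecture and level tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short topological proof of the Smale conjecture for all lens spaces, including $\RP^3$. Apart from Hatcher's theorem for $\Sp^3$ and the Hatcher--Ivanov theorem on incompressible surfaces, it uses only classical topology.
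\end{abstract}

\maketitle

\section{Introduction}

Smale \cite{S} showed that the diffeomorphism group of the $2$-sphere has the homotopy type of $O(3)$. His conjecture for the $3$-sphere was settled by Hatcher:

\begin{thm}[Hatcher \cite{H}]\label{hatcher}
The group $\Diff(\Sp^3)$ deformation retracts onto $O(4)$.
\end{thm}

The generalized Smale conjecture predicts that $\Isom(M)\to\Diff(M)$ is a homotopy equivalence for every spherical space-form $M$. For the lens spaces $L(p,q)$, the statement about path components is due to Bonahon \cite{Bon}, and the full statement has been reached in three ways. Hong--Kalliongis--McCullough--Rubinstein \cite{HKMR} treated $p\geq 3$, using Rubinstein--Scharlemann graphics \cite{RS} and singularity theory for families of sweepouts. Bamler--Kleiner \cite{BK1,BK2} treated all space-forms using Ricci flow through singularities, and theirs was the first proof for $\RP^3=L(2,1)$. Ketover--Liokumovich \cite{KL} treated all $p\geq2$ using min-max theory, Brendle's solution of the Lawson conjecture and the multiplicity one theorem of Wang--Zhou.

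This paper gives a proof for all $p\geq 2$ that needs neither geometric analysis nor singularity theory. Write $\isom(M)$ and $\diff(M)$ for the identity components of $\Isom(M)$ and $\Diff(M)$. Fix an embedding $f_0:T^2\to M$ onto a Clifford torus, let $\cT$ be its component in $\Emb(T^2,M)$, and let $\cT_{min}=\isom(M)\circ f_0$.

\begin{thm}[Smale conjecture for lens spaces]\label{main}
Let $M=L(p,q)$, $p\geq 2$, carry the round metric. The following inclusions are homotopy equivalences:
\begin{enumerate}
\item $\Isom(M)\to\Diff(M)$;
\item the inclusion of the space $\cC$ of Clifford tori in the space $\cH$ of Heegaard tori;
\item $\cT_{min}\to\cT$.
\end{enumerate}
In particular, $\pi_k(\cT,\cT_{min})=0$ for all $k$.
\end{thm}

Like \cite{HKMR} and \cite{KL}, we take Theorem \ref{hatcher} as an input, so we obtain nothing new about $\Sp^3$.

Here is an outline. We intersect a surface $\Sigma$ with the level tori of the standard sweepout of $M$. For $p\geq3$ the surface is a Heegaard torus, and for $p=2$ it is a projective plane. Suppose that $\Sigma$ meets one level in meridians of the lower solid torus, and a very close level in meridians of the upper one. Lift everything to $\Sp^3$. Seen from above, each circle of the first kind crosses each circle of the second, and this forces a gradient line of the height function on the lifted surface to join the two. Gradient lines are disjoint, and the complete bipartite graph $K_{6,6}$ embeds in neither the sphere nor the torus. So there cannot be six circles of each kind. This observation produces a level at which $\Sigma$ is in good position, however degenerate its tangencies may be.

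Given a family of surfaces with good levels, we remove the trivial circles of intersection and straighten what is left. For $p\geq 3$ each torus then either misses the two core circles or is invariant under a circle action, and the problem becomes one about curves on a $2$-sphere. For $p=2$ the parameter space splits into two pieces, on each of which the family deforms into a circle of linear planes. We do not need to fit these two deformations together. The space of projective planes is equivalent to $F\times\RP^3$, where $F\cong\Diff(M)/\Isom(M)$, and a cup product shows that $F$ is contractible.

Several ingredients are borrowed. The plan of finding good levels, removing trivial circles and then passing to a Seifert fibering is that of \cite{HKMR}. Working with finitely many parallel levels at once, and removing trivial circles in families, is the method of Hatcher and Ivanov \cite{H2,H3,I}. The dichotomy in Proposition \ref{balance} is Johnson's distinction between spanning and splitting \cite{J}, and a related continuous choice of level appears in \cite[\S5]{Ig}. The reductions in Section \ref{lens} are standard (compare \cite{JM,KL}), and the cup product argument is the usual one from Lusternik--Schnirelmann theory. What is added here is Proposition \ref{crossing}, which together with Proposition \ref{balance} replaces the analysis of graphics in \cite{HKMR}, and the treatment of $\RP^3$.

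Section \ref{lens} fixes notation and reformulates the theorem. Section \ref{surfaces} collects the facts we need about spaces of surfaces. Section \ref{proof} derives Theorem \ref{main} from a deformation statement, Theorem \ref{deform}. The three steps in the proof of that statement occupy Sections \ref{good}, \ref{trivial} and \ref{straight}.

\section{Heegaard tori in lens spaces}\label{lens}

Spaces of maps and of submanifolds carry the $C^\infty$ topology, and surfaces are unparameterized. The words \emph{equivalence} and \emph{contractible} are meant in the weak sense. This suffices, since the spaces in Theorem \ref{main} have the homotopy type of CW-complexes \cite{P2}. We freely use that restriction and orbit maps are fibrations (\cite{P1}, \cite[Chapter 3]{HKMR}), and that collars and tubular neighborhoods are unique up to contractible choice. In particular, fixing something along a submanifold is equivalent to fixing it near that submanifold.

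\subsection{The standard sweepout}
Let $\Lambda=\Z^2+\Z(1/p,q/p)\subset\R^2$. The torus $\R^2/\Z^2$ acts on $\Sp^3\subset\mathbb{C}^2$ by rotating the coordinates $z$ and $w$, and $M$ is the quotient of $\Sp^3$ by $\Lambda/\Z^2$. Thus $\TT=\R^2/\Lambda$ acts on $M$. Set
\[
h=|w|^2:M\to[0,1],\qquad c_0=h^{-1}(0),\qquad c_1=h^{-1}(1).
\]
The complement $M^\circ$ of the two core circles $c_0,c_1$ is $\TT\times(0,1)$. For $0<t<1$ the \emph{level} $T_t=h^{-1}(t)$ bounds the solid tori $V_t=\{h\leq t\}$ and $W_t=\{h\geq t\}$. We write $T=T_{1/2}$.

An oriented circle in $T_t$ has a class $(a,b)\in\Lambda=H_1(\TT)$, which up to sign is its \emph{slope}. The circle is homologous to $pa\,c_0$ in $V_t$ and to $pb\,c_1$ in $W_t$. The meridians of $V_t$ and $W_t$ have slopes $(0,1)$ and $(1,0)$. Since the rational linking number of the cores is $1/p$, circles of classes $(a,b)$ and $(a',b')$ at levels $t<t'$ satisfy
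\begin{equation}\label{link}
\lk(\gamma,\gamma')=p\,a\,b'.
\end{equation}

Let $\Sigma\subset M$ be a closed surface. We call $t$ \emph{regular} if $\Sigma$ is transverse to $T_t$. Regular values are dense by Sard's theorem. A circle of $\Sigma\cap T_t$ is called \emph{trivial} if it bounds a disk in $T_t$, and \emph{essential} otherwise. Its \emph{self-linking} is its linking number with a parallel copy in $\Sigma$. By \eqref{link} this equals $pab$. It vanishes if the circle bounds a disk in $\Sigma$.

\subsection{Space of Clifford tori}\label{clifford}
A Clifford torus in $\Sp^3$ is the set of points equidistant from two orthogonal $2$-planes. A Clifford torus in $M$ is an embedded torus covered by one of these. The deck group must preserve each of the two planes, since otherwise the quotient surface is one-sided. There are three cases.
\begin{enumerate}
\item If $q\not\equiv\pm1 \pmod p$, the coordinate planes are non-isomorphic irreducible real representations of the deck group. Hence $\cC=\{T\}$.
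\item If $p\geq3$ and $q\equiv\pm1$, we may conjugate $w$ and assume that $q=1$. The invariant planes are the complex lines. Hence $\cC\cong\RP^2$, and the orbit map $SU(2)\to\cC$ is the Hopf map followed by the double covering.
\item If $p=2$, all planes are invariant, and $O(4)$ acts transitively on $\cC$.
\end{enumerate}
Write $G=\Diff(M)$ and $I=\Isom(M)$. In each case $I$ acts transitively on $\cC$.

Likewise $G$ acts transitively on $\cH$. Indeed, a Heegaard torus $\Sigma$ identifies $(M,\Sigma)$ with some standard pair $(L(p,q'),T)$. By the classification of lens spaces \cite{R} we have $q'\equiv\pm q^{\pm1}$, so conjugating or exchanging coordinates identifies this pair with $(M,T)$.

\subsection{Equivalent forms of the theorem}
We write $\Diff_\partial$ for the group of diffeomorphisms fixing the boundary pointwise.

\begin{thm}[\cite{EE,Gr}; {\cite[Appendix]{H}}]\label{groups}
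The inclusions of the affine group in $\Diff(T^2)$ and of $SO(3)$ in $\Diff(\RP^2)$ are equivalences. If $N$ is a M\"obius band, a $3$-ball or a solid torus, then $\Diff_\partial(N)$ is contractible.
\end{thm}

Let $I_T\subset G_T$ be the stabilizers of $T$.

\begin{lemma}\label{stab}
The inclusion $I_T\to G_T$ is an equivalence, and hence so is the map $G/I_T\to\cH$. In Theorem \ref{main}, statements \textup{(1)} and \textup{(2)} are equivalent, and they imply \textup{(3)}.
\end{lemma}

\begin{proof}
An element of $G_T$ permutes the meridian classes $\pm(1,0)$, $\pm(0,1)$. So it acts on $\Lambda$ by a signed permutation matrix, which is diagonal exactly when the sides of $T$ are preserved. Conversely, each signed permutation matrix preserving $\Lambda$ is induced by an isometry of $M$, obtained by conjugating or exchanging coordinates. Thus restriction identifies $I_T$ with the group of affine maps of $T$ having these linear parts, and it maps $G_T$ onto the corresponding components of $\Diff(T)$. The fiber of the latter map is equivalent to $\Diff_\partial(V_{1/2})\times\Diff_\partial(W_{1/2})$. The first assertion now follows from Theorem \ref{groups}.

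Comparing the fibrations $I_T\to I\to\cC$ and $G_T\to G\to\cH$ shows that (1) and (2) are equivalent. Finally, the fibration $\diff(M)\to\cT$, $\phi\mapsto\phi\circ f_0$, has the same contractible fiber as above, and it restricts to a homeomorphism $\isom(M)\to\cT_{min}$. So (1) implies (3).
\end{proof}

For $M=\RP^3$ we use a different reformulation. Fix a point $o$ and an orthonormal frame at $o$. Let $F\subset G$ be the subgroup of diffeomorphisms that fix $o$ and whose derivative there is upper triangular with positive diagonal. The group $I=O(4)/\{\pm1\}$ acts simply transitively on orthonormal frames, so by Gram--Schmidt, composition is a homeomorphism
\begin{equation}\label{split}
F\times I\cong G.
\end{equation}
Thus it suffices to prove that $F$ is contractible. Let $P_0=\{\operatorname{Im}z=0\}$, let $\cP$ be its orbit under $G$, and let $\cP_{lin}\cong\RP^3$ be its orbit under $I$, the space of linear projective planes.

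\begin{lemma}\label{planes}
The map $F\times\cP_{lin}\to\cP$, $(\phi,P)\mapsto\phi(P)$, is an equivalence.
\end{lemma}

\begin{proof}
By \eqref{split} this is the map $G/I_{P_0}\to G/G_{P_0}$, so it suffices to compare the stabilizers. Restriction and the orientation character give a fibration $G_{P_0}\to\Diff(P_0)\times\{\pm1\}$. The complement of a tubular neighborhood of $P_0$ is a ball, so the fiber is contractible. The subgroup $I_{P_0}$ maps isomorphically onto $SO(3)\times\{\pm1\}$. Now apply Theorem \ref{groups}.
\end{proof}

\section{Spaces of incompressible surfaces}\label{surfaces}

\begin{thm}[Hatcher--Ivanov \cite{H2,I,H}]\label{HI}\leavevmode
\begin{enumerate}
\item Let $N$ be a compact orientable irreducible $3$-manifold, and let $S\subset N$ be a properly embedded disjoint union of disks and $\pi_1$-injective annuli. The space of surfaces isotopic to $S$ rel boundary is contractible. If $S$ consists of disks, this space contains every system of disjoint disks with the same boundary.
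\item The space $\cA$ of $\pi_1$-injective tori in $M^\circ=\TT\times(0,1)$ is contractible.
\end{enumerate}
\end{thm}

For connected surfaces, the vanishing of the homotopy groups in positive degrees is stated in this form in \cite[Theorem 1]{H3}. The disconnected case follows by cutting along one component at a time. The connectedness assertions follow from irreducibility and from \cite[\S3]{W}. Note that $T\in\cA\subset\cH$.

We also use the following classical facts about annuli \cite[\S3]{W} and about curves on surfaces (\cite{S,Gr}, \cite[Chapters 1--2]{FM}).
\begin{enumerate}
\item[(A1)] A properly embedded $\pi_1$-injective annulus in a solid torus is boundary-parallel. The same holds in $T^2\times[0,1]$, unless the annulus joins the two boundary tori.
\item[(A2)] Let $\rho:T^2\to S^1$ be a linear circle bundle. An annulus joining a fiber in $T^2\times\{0\}$ to a fiber in $T^2\times\{1\}$ is isotopic rel boundary to $\{(y,t):\rho(y)=\theta(t)\}$ for some path $\theta$, which is unique up to homotopy rel endpoints.
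\item[(C1)] In a disk, a once-punctured disk or an annulus, consider the space of systems of disjoint proper arcs with given endpoints. Its components are contractible. Two systems lie in the same component if their arcs are homotopic rel endpoints.
\item[(C2)] The space of circles in the plane and the space of essential circles in an open annulus are contractible. The inclusion of the great circles in the space of all circles in $\Sp^2$ is an equivalence.
\end{enumerate}

Theorem \ref{HI} does not cover one-sided surfaces. We need only one such case.

\begin{lemma}\label{mobius}
Let $p=2$, $W=W_t$ and $B_0=P_0\cap W$. The space of properly embedded M\"obius bands $B\subset W$ with $\partial B=\partial B_0$ is contractible.
\end{lemma}

\begin{proof}
The frontier of a regular neighborhood of $B$ is a $\pi_1$-injective annulus, so it is boundary-parallel by (A1). It winds twice around that neighborhood, so the region of parallelism is on its other side. Hence the complement of a regular neighborhood of $B\cup\partial W$ is a solid torus $X$, whose meridian generates the kernel of $H_1(\partial X)\to H_1(W)$.

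Choose a diffeomorphism $B_0\to B$ fixing the boundary. Extend it by the identity on $\partial W$, and then to regular neighborhoods of $B_0\cup\partial W$ and $B\cup\partial W$. It commutes with the maps to $H_1(W)\cong\Z$, because $H_1(\partial W)$ has finite index in $H_1(B_0\cup\partial W)$. So it matches the meridians of the complementary solid tori, and it extends over $W$.

Thus the contractible group $\Diff_\partial(W)$ acts transitively on our space. The stabilizer of $B_0$ fibers over $\Diff_\partial(B_0)$ with fiber equivalent to $\Diff_\partial(X)$, so it is contractible too.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $\lambda=(a,b)\in\Lambda$ be primitive with $ab\neq0$. The circle $\R\lambda/\Z\lambda\subset\TT$ acts freely on $M^\circ$, and with stabilizers of orders $p|a|$ and $p|b|$ along $c_0$ and $c_1$. The orbit space is a $2$-sphere whose poles are the images of the cores and whose equator is the image of $T$. A pole is a \emph{cone point} if the order of its stabilizer exceeds $1$. We call a surface \emph{vertical} if it is a union of free orbits, and we let $\cV_\lambda\subset\cH$ be the space of vertical Heegaard tori.

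\begin{thm}\label{deform}
Let $K$ be a finite simplicial complex, which we allow to be subdivided.
\begin{enumerate}
\item Let $p\geq3$. Every map $K\to\cH$ is homotopic to one for which $K$ is a union of subcomplexes $K'$ and $K''$, such that $K'$ maps into $\cA$ and each component of $K''$ maps into some $\cV_\lambda$.
\item Let $p=2$. For every map $K\to\cP$, the complex $K$ is a union of subcomplexes $K'$ and $K''$, on each of which the map is homotopic into a projective line of $\cP_{lin}\cong\RP^3$.
\end{enumerate}
\end{thm}

We assume this for now and deduce Theorem \ref{main}.

\subsection{The case $p=2$}
Taking $K$ to be a point shows that $\cP$ is connected, and hence so is $F$ by Lemma \ref{planes}. Suppose that $F$ is not contractible, and let $\Gamma=\pi_k(F)$ be its first nonzero homotopy group. It is abelian because $F$ is a topological group. By the Hurewicz theorem there are a map $\alpha:\Sp^k\to F$ and a class $u\in H^k(F;\Gamma)$ with $\alpha^*u\neq0$. Apply Theorem \ref{deform} to
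\[
K=\Sp^k\times\Sp^3\longrightarrow F\times\RP^3\simeq\cP,
\]
the product of $\alpha$ and the double covering. On each of $K'$ and $K''$ this map is homotopic into the product of $\{\mathrm{id}\}$ with a projective line. Therefore $\alpha^*u\times1$ vanishes on $K'$. Lifting the homotopy on $K''$ deforms the projection $K''\to\Sp^3$ into a great circle. So if $\omega$ generates $H^3(\Sp^3;\Z)$, then $1\times\omega$ vanishes on $K''$.

The cup product of these two classes therefore comes from the group $H^{k+3}(K,K'\cup K'';\Gamma)=0$. But this product is $\alpha^*u\times\omega\neq0$. Hence $F$ is contractible, and Theorem \ref{main} for $\RP^3$ follows from \eqref{split} and Lemma \ref{stab}.

\subsection{The case $p\geq3$}
We first identify $\cV_\lambda$ with a space of circles in the orbit sphere, and apply (C2).

If both poles are cone points, the circle must separate them. Otherwise one side of the torus would have a fundamental group surjecting onto a nontrivial free product. So $\cV_\lambda$ is the space of essential circles in an annulus. If there is one cone point, $\cV_\lambda$ is the space of circles in a plane. In both cases it is contractible, and we put $\cC_\lambda=\{T\}$. If there is no cone point, then $\lambda=\pm(1,\pm1)/p$ and the action is a Hopf action. We then let $\cC_\lambda$ consist of the preimages of great circles, which are Clifford tori.

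In all cases $T\in\cC_\lambda\subset\cC$, and the inclusion $\cC_\lambda\to\cV_\lambda$ is an equivalence. Moreover $\cV_\lambda\cap\cA$ is the space of circles separating the poles, so it is contractible.

Now take a map $K\to\cH$ as in Theorem \ref{deform}(1). Deform it on $K'\cap K''$ to the constant $T$, within the spaces $\cV_\lambda\cap\cA$. Extend this homotopy over $K'$ within $\cA$, and over $K''$ within the spaces $\cV_\lambda$. Then, relative to $K'\cap K''$, deform $K'$ to $T$ and $K''$ into the spaces $\cC_\lambda$. We conclude that
\begin{equation}\label{into}
\text{every map from a finite complex to $\cH$ is homotopic into $\cC$.}
\end{equation}
If $q\not\equiv\pm1$, then $\cC$ is a point and we are done.

It remains to treat $q=1$, where $\cC\cong\RP^2$. By \eqref{into}, $\cH$ is connected and every finitely generated subgroup of $\pi_1(\cH)$ has order at most $2$. The generator of $\pi_1(\cC)$ exchanges the sides of $T$, so it is nontrivial in $\cH$. Thus $\pi_1(\cC)\to\pi_1(\cH)$ is an isomorphism, and \eqref{into} then shows that $\pi_k(\cC)\to\pi_k(\cH)$ is onto for all $k$.

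For $k\geq3$ the map $\pi_k(SU(2))\to\pi_k(G)$ is injective, because evaluation at a point gives a covering $SU(2)\to M$. The map $\pi_k(G)\to\pi_k(\cH)$ is also injective, because $\pi_k(G_T)=\pi_k(\TT)=0$. Since $\pi_k(SU(2))\cong\pi_k(\cC)$, it follows that $\pi_k(\cC)\to\pi_k(\cH)$ is injective. Finally, suppose that $n$ times the generator of $\pi_2(\cC)\cong\Z$ dies in $\cH$. Composing with the Hopf map shows that $n^2$ times the generator of $\pi_3(\cC)\cong\Z$ dies as well, so $n=0$. Hence $\cC\to\cH$ is an equivalence, and Lemma \ref{stab} completes the proof of Theorem \ref{main}. \qed

\section{Finding good levels}\label{good}

From now on a \emph{surface} $\Sigma$ is an element of $\cP$ if $p=2$, and of $\cH$ if $p\geq3$. We define \emph{good sets} of one or two regular levels as follows.
\begin{itemize}
\item For $p=2$, a level is \emph{good} if it contains exactly one essential circle.
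\item For $p\geq3$, a level is \emph{good} if it contains an essential circle whose slope satisfies $ab\neq0$.
\item For $p\geq3$, a pair $\{t,t'\}$ is \emph{good} if all circles at both levels are trivial, and the genus one components of $T_t\setminus\Sigma$ and $T_{t'}\setminus\Sigma$ lie on opposite sides of $\Sigma$.
\end{itemize}
These conditions persist under small changes of $\Sigma$ and of the levels.

The Mayer--Vietoris map $H_2(M;\Z/2)\to H_1(T_t;\Z/2)$ is injective and sends $[\Sigma]$ to $[\Sigma\cap T_t]$. So the number of essential circles at a regular level is odd for a projective plane and even for a Heegaard torus. In a projective plane every intersection circle is two-sided and therefore bounds a disk. Its self-linking vanishes, so if it is essential it is a meridian.

\begin{prop}\label{crossing}
If every regular level contains an essential circle of $\Sigma$, then $\Sigma$ has a good level. In particular, every $\Sigma\in\cP$ has a good level.
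\end{prop}

\begin{proof}
Suppose first that $\Sigma$ contains $c_0$. For small $t$, the level $t$ is regular and $\Sigma\cap V_t$ is a tubular neighborhood of $c_0$ in $\Sigma$. If $p=2$, this neighborhood is a M\"obius band, bounded by one essential circle. If $p\geq3$, it is an annulus whose boundary circles are nontrivial in $\pi_1(M)$, and so are not meridians. Either way $t$ is good. The same applies to $c_1$.

Now suppose that $\Sigma$ contains neither core and has no good level. Then at each regular level the essential circles are meridians. There are at least three of them if $p=2$, and at least two if $p\geq3$. Each has $p$ lifts to $\Sp^3$, so in both cases there are at least six lifts. They lie on the preimage $\tilde\Sigma$ of $\Sigma$, which is a sphere or a torus.

For $t$ near $0$ some meridian disk of $V_t$ misses $\Sigma$, so the slope at level $t$ is $(0,1)$. Similarly, for $t$ near $1$ it is $(1,0)$. Since the regular values are dense and $(0,1)$ is connected, some $t_*\in(0,1)$ is a limit both of regular values of slope $(0,1)$ and of regular values of slope $(1,0)$.

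Identify the preimage of $M^\circ$ with $(\R^2/\Z^2)\times(0,1)$. We claim that the following holds whenever $t\neq t'$ are close enough to $t_*$:
\begin{itemize}
\item[$(*)$] If $(y,t)$ and $(y,t')$ both lie on $\tilde\Sigma$, then the gradient line of $h|_{\tilde\Sigma}$ through $(y,t)$ reaches the component of $\tilde\Sigma\cap\{h=t'\}$ containing $(y,t')$.
\end{itemize}
If not, there is a sequence of counterexamples in which both points converge to a point $e\in\tilde\Sigma$ at level $t_*$. The chords joining them are parallel to $\partial_t$, so $\partial_t$ is tangent to $\tilde\Sigma$ at $e$. Thus $e$ is a regular point of $h|_{\tilde\Sigma}$. It has a rectangular neighborhood in $\tilde\Sigma$ whose horizontal segments are level arcs and whose vertical segments are gradient arcs. Eventually both points lie in this rectangle, and there $(*)$ holds. This proves the claim.

Choose such $t$ and $t'$ to be regular, with slopes $(0,1)$ and $(1,0)$. Take six lifted meridians $\alpha_i$ at level $t$ and six lifted meridians $\beta_j$ at level $t'$. The projections of $\alpha_i$ and $\beta_j$ to $\R^2/\Z^2$ have intersection number $\pm1$, so they meet. By $(*)$, a gradient arc joins $\alpha_i$ to $\beta_j$. These $36$ arcs lie on distinct gradient lines, and their interiors lie strictly between the two levels. On each of the twelve circles, collapse an arc containing all the endpoints on that circle. We obtain an embedding of $K_{6,6}$ in $\tilde\Sigma$.

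By Euler's formula, a simple bipartite graph in the sphere or torus has at most twice as many edges as vertices. Since $36>24$, this is a contradiction.
\end{proof}

\begin{prop}\label{balance}
Let $p\geq3$. Every map from a finite complex to $\cH$ is homotopic to one in which each torus has a good level or a good pair.
\end{prop}

\begin{proof}
Call a subset of a level torus \emph{large} if it contains a compact connected subsurface of genus one. For $\phi\in G$ put $g=h\circ\phi^{-1}$ and
\begin{align*}
s_-(g)&=\inf\{s: T_t\cap\{g<s\}\text{ is large for some }t\},\\
s_+(g)&=\sup\{s: T_t\cap\{g>s\}\text{ is large for some }t\}.
\end{align*}
These numbers lie in $[0,1]$ and are $1$-Lipschitz in $g$ for the supremum norm. Some level meets $\phi(c_0\cup c_1)$ in a finite set, which shows that $s_-<1$ and $s_+>0$. So $s(g)=(s_-+s_+)/2$ lies in $(0,1)$ and depends continuously on $\phi$. It also satisfies $s(1-g)=1-s(g)$.

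Changing $\phi$ within the coset $\phi I_T$ either preserves $g$ or replaces it by $1-g$. Therefore the tori
\[
g^{-1}\big(\tfrac12(1-r)+r\,s(g)\big),\qquad 0\leq r\leq1,
\]
define a homotopy of the map $G/I_T\to\cH$. By Lemma \ref{stab}, every map from a finite complex to $\cH$ lifts to $G/I_T$ up to homotopy. So it suffices to find a good set for $\Sigma=g^{-1}(s)$, where $s=s(g)$.

If $s_-<s<s_+$, there are levels $t$ and $t'$ such that $T_t\cap\{g<s\}$ and $T_{t'}\cap\{g>s\}$ are large. This persists at nearby levels, so we may take $t$ and $t'$ to be regular and distinct. A circle in a torus that misses a large set is trivial. Hence $\{t,t'\}$ is a good pair.

Otherwise $s_+\leq s\leq s_-$. A regular level with no essential circle would contain a compact connected genus one subsurface disjoint from $\Sigma$. On it we would have $\max g<s$ or $\min g>s$, giving $s_-<s$ or $s_+>s$. So there is no such level, and Proposition \ref{crossing} applies.
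\end{proof}

The next lemma says that different good sets are compatible.

\begin{lemma}\label{compatible}
Let $L$ and $L'$ be good sets for $\Sigma$, possibly equal.
\begin{enumerate}
\item Each trivial circle at a level of $L$ bounds a disk in $\Sigma$, and this disk contains no essential circle at a level of $L'$.
\item If $p\geq3$, all good levels of $\Sigma$ have the same slope.
\item If $L=\{t<t'\}$ is a pair, then $\Sigma\cap h^{-1}[t,t']$ has a component $S$ of genus one. For every genus one subsurface of $S$, the image of its first homology in $H_1(M^\circ)$ has rank two.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=2$. We know that a trivial circle bounds a disk $D\subset\Sigma$. Suppose that $D$ contains the unique essential circle $\gamma$ of a good level. That level bounds a solid torus $Q$ in which $\gamma$ is nonzero in integral homology. But $D\cap Q$ is an orientable surface bounded by $\gamma$ and by circles that are trivial in levels contained in $Q$. This is a contradiction.

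Now let $p\geq3$. We begin with (3). Join the genus one components of $T_t\setminus\Sigma$ and $T_{t'}\setminus\Sigma$ by a proper arc in $h^{-1}[t,t']$ transverse to $\Sigma$. It meets $\Sigma$, and hence some component $S$ of $\Sigma\cap h^{-1}[t,t']$, an odd number of times. Cap off $S$ with the disks that its boundary circles bound in the two levels. These disks miss the arc. We obtain a map of a closed surface $\hat S$ to $M^\circ\simeq\TT$ of odd degree. So $\hat S$ is not a sphere. It is therefore a torus, and $H_1(\hat S)$ injects into $H_1(M^\circ)$. Any genus one subsurface of $S$ carries $H_1(\hat S)$, which proves (3). It also shows that the complement of $S$ in $\Sigma$ is a union of disks, so all circles at the levels $t$ and $t'$ bound disks in $\Sigma$.

Next, an essential circle $\gamma$ at a good level has nonzero self-linking, so it lies in no disk of $\Sigma$. Any other circle $\gamma'$ at a regular level that bounds no disk in $\Sigma$ is parallel to $\gamma$ in $\Sigma$. When the two are oriented coherently, both self-linkings equal $\lk(\gamma,\gamma')$. Trivial circles have self-linking zero, so they bound disks in $\Sigma$. This completes the proof of (1).

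Finally, suppose that $\gamma$ and $\gamma'$ are essential circles at good levels $t<t'$. Then \eqref{link} gives $ab=ab'=a'b'\neq0$, so $(a,b)=(a',b')$. This proves (2).
\end{proof}

\section{Removing trivial circles}\label{trivial}

Let $\{\Sigma_x\}_{x\in K}$ be a family as in Theorem \ref{deform}. By Section \ref{good} we may assume that every $\Sigma_x$ has a good set. Subdivide $K$ so finely that each vertex $v$ has a set $L_v$ that is good for all $x$ in the closed star of $v$. After a small perturbation, the sets $L_v$ are pairwise disjoint. Put $T_v=h^{-1}(L_v)$. Thicken these levels to pairwise disjoint sets $N_v$, each consisting of one or two closed slabs. We take the slabs so thin that all levels in $N_v$ are regular over the closed star of $v$.

Let $K_v$ be the closed star of $v$ in the barycentric subdivision of $K$. The sets $K_v$ are contractible and cover $K$. A simplex of the barycentric subdivision is a chain $\Delta=(\sigma_0\subset\dots\subset\sigma_m)$ of simplices of $K$. It lies in $\sigma_m$, and it lies in $K_v$ exactly when $v\in\sigma_0$.

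\begin{prop}\label{clean}
The family is homotopic to a family $\{\Sigma'_x\}$ with the following property. For $x\in K_v$, the surface $\Sigma'_x$ is transverse to $T_v$ and meets it exactly in the essential circles of $\Sigma_x\cap T_v$. If moreover $L_v$ is a pair, then $\Sigma'_x\in\cA$.
\end{prop}

\begin{proof}
Let $\sigma$ be a simplex of $K$ and let $x\in\sigma$. For each vertex $v\in\sigma$ and each trivial circle of $\Sigma_x\cap T_v$, take the disk that the circle bounds in $\Sigma_x$, enlarged by the annulus of $\Sigma_x\cap N_v$ containing the circle. Since $\Sigma_x$ is not a sphere, any two of these disks are nested or disjoint. Remove their interiors and call the result $\Sigma_x^\sigma$. This is a connected surface, which varies by isotopy as $x$ ranges over $\sigma$. By Lemma \ref{compatible}(1), it meets each $T_v$, $v\in\sigma$, exactly in the essential circles.

For a face $\tau\subset\sigma$, possibly empty, put $T_\tau=\bigcup_{v\in\tau}T_v$. Let $E_x(\sigma,\tau)$ be the space of closed embedded surfaces obtained by capping off $\Sigma_x^\sigma$ with disks that miss $T_\tau$. By isotopy extension, these spaces form a bundle over $\sigma$. We claim that they are contractible.

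To see that $E_x(\sigma,\tau)$ is nonempty, start with $\Sigma_x$, whose caps meet $T_\tau$ in trivial circles. Choose one that is innermost in $T_\tau$. Replace the disk it bounds in its cap by the disk it bounds in $T_\tau$, pushed slightly off $T_\tau$. This removes at least one circle and creates none, so we may repeat until none are left.

Now let $N$ be the complement of an open regular neighborhood of $\Sigma_x^\sigma\cup T_\tau$. A sphere in $N$ bounds a ball in $M$. Each component of $\Sigma_x^\sigma\cup T_\tau$ carries $\pi_1(M)\neq1$, so it lies outside this ball. Thus $N$ is irreducible. The space $E_x(\sigma,\tau)$ is equivalent to the space of disk systems in $N$ with a prescribed boundary, and the claim follows from Theorem \ref{HI}(1).

Next, we have
\begin{equation}\label{nested}
E_x(\sigma',\tau')\subset E_x(\sigma,\tau)\qquad\text{for }\tau\subset\tau'\subset\sigma'\subset\sigma\text{ and }x\in\sigma'.
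\end{equation}
Indeed, $\Sigma_x^{\sigma'}$ contains $\Sigma_x^\sigma$, and it meets $T_\tau$ only in the essential circles, which lie in $\Sigma_x^\sigma$.

By \eqref{nested} and the claim, induction over the simplices $\Delta=(\sigma_0\subset\dots\subset\sigma_m)$ in order of dimension gives a continuous family with $\Sigma'_x\in E_x(\sigma_m,\sigma_0)$ for $x\in\Delta$. Both $\Sigma_x$ and $\Sigma'_x$ lie in $E_x(\sigma_m,\emptyset)$, so the same induction gives a homotopy between the two families. If $\Delta\subset K_v$, then $v\in\sigma_0$, and so $\Sigma'_x$ meets $T_v$ as required.

Finally, suppose that $L_v$ is a pair. Then $\Sigma_x^{\sigma_m}$ is a genus one subsurface of the surface $S$ in Lemma \ref{compatible}(3). The torus $\Sigma'_x$ contains it and misses $T_v$. So $\Sigma'_x$ lies between the two levels and is $\pi_1$-injective in $M^\circ$.
\end{proof}

\section{Straightening between levels}\label{straight}

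We now complete the proof of Theorem \ref{deform}. Rename the family of Proposition \ref{clean} as $\{\Sigma_x\}$.

First we make the family constant near the chosen levels. Suppose that $L_v$ is a single level. The number and slope of the circles of $\Sigma_x\cap T_v$ are constant for $x\in K_v$. Choose any union $C_v\subset\TT$ of that many disjoint straight circles of that slope. Since $K_v$ is contractible, isotopy extension gives a family of isotopies, supported in $N_v$ and parameterized by $x\in K_v$, that preserve the levels and carry $\Sigma_x\cap T_v$ to $C_v$. By uniqueness of collars, further such isotopies make $\Sigma_x$ a product near $T_v$. The space of isotopies supported in $N_v$ and starting at the identity is contractible, so our family of isotopies extends over $K$.

These isotopies have disjoint supports for different $v$, and they preserve $\cA$. After applying them all and thinning the slabs, we have
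\[
\Sigma_x\cap N_v=A_v\qquad\text{for all }x\in K_v.
\]
Here $A_v=C_v\times h(N_v)$ if $L_v$ is a single level, and $A_v=\emptyset$ if $L_v$ is a pair.

For a simplex $\sigma$, let $Y_\sigma$ be the space of surfaces $\Sigma$ with $\Sigma\cap N_v=A_v$ for all $v\in\sigma$.

\begin{lemma}\label{carrier}
Let $U$ be a set of vertices. Suppose that for each simplex $\sigma$ with vertices in $U$ we are given a subspace $Z_\sigma\subset Y_\sigma$ whose inclusion is an equivalence, and that $Z_\sigma\subset Z_\tau$ whenever $\tau\subset\sigma$. Then the family over $\bigcup_{v\in U}K_v$ can be deformed, staying in $Y_v$ over each $K_v$, until it lies in $Z_v$ over each $K_v$, for $v\in U$.
\end{lemma}

\begin{proof}
Over $\Delta=(\sigma_0\subset\dots\subset\sigma_m)$ the family lies in $Y_\sigma$, where $\sigma$ is spanned by the vertices of $\sigma_0$ in $U$. Passing to a face of $\Delta$ can only enlarge $\sigma$. So by induction on dimension, the deformation already constructed over $\partial\Delta$ stays in $Y_\sigma$ and ends in $Z_\sigma$. It extends over $\Delta$ because $Z_\sigma\to Y_\sigma$ is an equivalence.
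\end{proof}

\subsection{Retracting to vertical tori}
Let $p\geq3$, and let $U$ consist of all vertices. If every vertex of $\sigma$ carries a pair, put $Z_\sigma=Y_\sigma$. Otherwise the single levels at the vertices of $\sigma$ have a common slope $\lambda$, by Lemma \ref{compatible}(2), and we put $Z_\sigma=Y_\sigma\cap\cV_\lambda$. We check that $Z_\sigma\to Y_\sigma$ is an equivalence in this case.

Removing the interiors of the slabs $N_v$, $v\in\sigma$, cuts $M$ into pieces $Q$, each a solid torus or a thickened torus. The orbit space of $Q$ is a disk with at most one cone point, or an annulus. Let $\Sigma\in Y_\sigma$. Its circles in the slabs have nonzero self-linking, so they bound no disks in $\Sigma$. Hence $\Sigma\cap Q$ is a system of annuli, which are $\pi_1$-injective because $\lambda$ is not a meridian. By Theorem \ref{HI}(1), the components of $Y_\sigma$ are contractible. Vertical systems of annuli correspond to systems of arcs avoiding the cone points, so by (C1) the components of $Z_\sigma$ are contractible too. It remains to compare the sets of components.

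By (A1) and (A2), any one annulus of $\Sigma\cap Q$ can be made vertical by an isotopy of $Q$ rel boundary. Cutting along it produces pieces of the same two kinds, so we may continue with the remaining annuli. Thus every component of $Y_\sigma$ meets $Z_\sigma$.

Conversely, an isotopy rel boundary between two vertical systems in $Q$ projects to homotopies rel endpoints between the corresponding arcs, in the orbifold sense. If there is no cone point, (C1) shows that the systems of arcs are isotopic. In a disk with a cone point of order $n\geq2$, there are just two isotopy classes of arcs with given endpoints, one on each side of the cone point. They differ by a generator of $\pi_1(Q)/\langle\lambda\rangle\cong\Z/n$, so they are not homotopic in the orbifold. Hence (C1) applies again, and each component of $Y_\sigma$ contains exactly one component of $Z_\sigma$.

Apply Lemma \ref{carrier}. Let $K'$ be the union of the $K_v$ for which $L_v$ is a pair, and let $K''$ be the union of the others. Over $K'$ the tori start in $\cA$ and remain between two levels throughout the deformation, so they end in $\cA$. Each $K_v\subset K''$ maps into some $\cV_\lambda$. If two of these sets meet, their vertices span an edge and so have the same slope. This proves Theorem \ref{deform}(1).

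\subsection{Retracting to linear planes}
Let $p=2$. The essential circle at each good level is a meridian. Let $U$ be the set of vertices whose slope is $(0,1)$, let $K'=\bigcup_{v\in U}K_v$, and let $K''$ be the union of the remaining $K_v$. Exchanging $z$ and $w$ exchanges the two slopes, so it suffices to treat $K'$.

The plane $P_0$ meets each level in one straight circle of slope $(0,1)$, so we may take $A_v=P_0\cap N_v$ for $v\in U$. For a smooth path $\theta:[0,1]\to\R/\pi\Z$, consider the twisted plane
\[
P_\theta=\{\operatorname{Im}(e^{-i\theta(h)}z)=0\}.
\]
Let $Z_\sigma\subset Y_\sigma$ consist of those $P_\theta$ for which $\theta$ vanishes on $h(N_v)$ for all $v\in\sigma$. The components of $Z_\sigma$ are indexed by the winding numbers of $\theta$ between consecutive slabs. Each is contractible, by linear interpolation of lifts of $\theta$.

Now let $\Sigma\in Y_\sigma$. Each level $T_v$, $v\in\sigma$, cuts $\Sigma$ into a disk and a M\"obius band. The disk lies below the level, since its boundary is not null-homotopic in the upper solid torus. Outside the slabs, $\Sigma$ therefore consists of a disk in the bottom solid torus, one annulus across each thickened torus, and a M\"obius band in the top solid torus. The spaces of such disks and of such M\"obius bands are contractible, by Theorem \ref{HI}(1) and Lemma \ref{mobius}. By Theorem \ref{HI}(1) and (A2), each space of annuli has contractible components, indexed by the winding number. Thus $Z_\sigma\to Y_\sigma$ is an equivalence.

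By Lemma \ref{carrier}, the family over $K'$ is homotopic to a family of twisted planes $P_\theta$. Replacing $\theta(t)$ by $\theta(rt)$, and letting $r$ decrease from $1$ to $0$, makes every $\theta$ constant. The planes with constant $\theta$ are the linear planes containing $c_1$, and these form a projective line in $\cP_{lin}$. This proves Theorem \ref{deform}(2), and with it Theorem \ref{main}. \qed

\end{document}
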